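\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\bfa{{\bf a}}
\def\bfb{{\bf b}}
\def\bfm{{\bf m}}
\def\bfn{{\bf n}}
\def\cald{{\mathcal D}}
\def\calo{{\mathcal O}}
\def\gt{{\mathfrak t}}

\begin{document}

\title[CSC Sasaki Metrics over Koiso-Sakane Orbifolds]{A Direct Construction of Constant Scalar Curvature Sasaki Metrics over Koiso-Sakane Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyer and T{\o}nnesen-Friedman proved that the Sasaki cone of a Boothby-Wang manifold over a polarized Koiso-Sakane orbifold contains a metric of positive constant scalar curvature. We give a short elementary proof. In the momentum coordinate of the unknown Reeb field, each end of the momentum interval prescribes a positive value for the scalar curvature, and the intermediate value theorem makes the two values agree. Neither weighted extremal metrics nor the Einstein-Hilbert functional are used, and no integral has to be evaluated.
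\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A polarized K\"ahler orbifold may have no metric of constant scalar curvature (CSC) while the circle bundle over it has a CSC Sasaki metric, because on the circle bundle the Reeb field is free to move. Boyer and T{\o}nnesen-Friedman \cite{BT21} showed that this freedom always suffices over the {\it Koiso-Sakane (KS) orbifolds}. These are the log pairs $(S_\bfn,\Delta_\bfm)$ with
\begin{gather*}
S_\bfn=\bbp\bigl(\calo\oplus\calo(n_1,n_2)\bigr)\longrightarrow \bbc\bbp^1\times\bbc\bbp^1,\\
\Delta_\bfm=\Bigl(1-\frac1{m_0}\Bigr)e_0+\Bigl(1-\frac1{m_\infty}\Bigr)e_\infty .
\end{gather*}
Here $n_1,n_2$ are nonzero integers, $m_0,m_\infty$ are positive integers, and $e_0,e_\infty$ are the zero and infinity sections. The purpose of this paper is to give a simpler proof of their result.

\medskip
\noindent{\bf Main Theorem} (\cite{BT21}). {\it For every polarized KS orbifold, the Sasaki cone of a maximally symmetric Boothby-Wang manifold $M^7_{\bfn,\bfm}$ over it contains a Sasaki metric of positive constant scalar curvature.}
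\medskip

As in Theorem 4.17 of \cite{BT21}, Sasakian structures in the cone are taken up to isotopy (see Section \ref{conesect}), and the CSC structure may be irregular.

The proof in \cite{BT21} begins by constructing an extremal Sasaki metric on every ray of a $2$-dimensional subcone. For this it uses the correspondence of Apostolov and Calderbank \cite{AC21} with weighted extremal K\"ahler metrics, and an orbifold version of the existence theorem of Apostolov, Maschler and T{\o}nnesen-Friedman \cite{AMT22}. The CSC condition is then expanded into a quintic, which is shown to have a suitable root. The sign of the scalar curvature is taken from \cite{BHL18}. For smooth admissible bundles, Boyer, Huang, Legendre and T{\o}nnesen-Friedman \cite[Theorem 3.1]{BHLT23} keep the first step and replace the quintic by the boundary asymptotics of the Einstein-Hilbert functional. The recent treatment of $\bbc\bbp^1$ times a Hirzebruch surface in \cite{BT26} also goes through weighted extremal metrics.

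We solve the CSC equation directly. In the momentum coordinate belonging to the new Reeb field it reads $F''=q-\lambda p$, where $p$ and $q$ are positive polynomials and $\lambda$ is the scalar curvature. The boundary conditions at the two ends require $\lambda=\lambda_0$ and $\lambda=\lambda_\infty$, respectively, for two visibly positive quotients $\lambda_0,\lambda_\infty$. At one edge of the subcone only $\lambda_0$ blows up, and at the other only $\lambda_\infty$ does, so they agree somewhere in between. This produces the ray and the sign of its scalar curvature at once. The whole existence argument is Proposition \ref{odeprop}.

The other ingredients have earlier sources. Section \ref{calsect} is the standard ansatz of Calabi \cite{Cal82} and Koiso and Sakane \cite{KS86}, in the momentum form of \cite{HS02,ACGT08}. The earlier proofs rest on it too, and we prove what we need only for completeness. Lemma \ref{twistlem} says that this form survives a change of Reeb field. It is an instance of the projective description of CR twists in \cite{AC21}, and for quasi-regular rays on joins and fiber joins it appears in \cite[Theorem 3.8]{BT16} and \cite[Section 3.1]{BT23}. We check it by hand for all rays of the subcone. Finding a CSC ray by a change of sign is also the strategy of \cite{BT16,BT21}, where it is applied to explicitly computed polynomials. Finally, our convexity argument for the positivity of $F$ is a simple case of the root counting of Hwang \cite{Hwa94} and Guan \cite{Gua95}.

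\section{Metrics of Calabi Type on the Projective Bundles}\label{calsect}

Let $N=\bbc\bbp^1\times\bbc\bbp^1$, and let $(g_i,\omega_i)$ be the round metric of area $2\pi$ on the $i$th factor. Its Ricci form is $2\omega_i$. We omit pullbacks from the notation and put $d^c\varphi=-d\varphi\circ J$.

For real numbers $\mu_0,\mu_\infty>0$, a {\it profile of type $(\mu_0,\mu_\infty)$} is a smooth function $\Theta$ on $[0,1]$ which is positive on $(0,1)$ and satisfies
$$\Theta(0)=\Theta(1)=0,\qquad \Theta'(0)=2/\mu_0,\qquad \Theta'(1)=-2/\mu_\infty .$$
Given pairs $\bfa=(a_1,a_2)$ and $\bfb=(b_1,b_2)$ of positive numbers, we set
\begin{equation}\label{lpq}
\ell_i(z)=a_i(1-z)+b_iz,\qquad p=\ell_1\ell_2,\qquad q=4(\ell_1+\ell_2).
\end{equation}
A K\"ahler threefold, not assumed compact, is of {\it Calabi type with data $(\bfa,\bfb,\Theta)$} if it has a holomorphic map to $N$, a function $z$ with values in $(0,1)$, and a $1$-form $\theta$ with $d\theta=\sum_i(b_i-a_i)\omega_i$, such that
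\begin{equation}\label{calabi}
g=\sum_i\ell_i(z)g_i+\frac{dz^2}{\Theta(z)}+\Theta(z)\theta^2,\qquad
\omega=\sum_i\ell_i(z)\omega_i+dz\wedge\theta .
\end{equation}

\begin{lemma}\label{scallem}
The metric \eqref{calabi} has scalar curvature $(q-F'')/p$, where $F=p\,\Theta$.
\end{lemma}

\begin{proof}
Put $s=\int dz/\Theta$, so that $d^cs=\theta$, and write locally $\omega_i=dd^c\phi_i$ on $N$. The function $s-\sum_i(b_i-a_i)\phi_i$ is pluriharmonic, so it is locally the real part of a holomorphic function $w$. Then $\omega^3/6=F\,\omega_1\wedge\omega_2\wedge\frac{\sqrt{-1}}2dw\wedge d\bar w$, and the Ricci form is
$$2\omega_1+2\omega_2-\tfrac12dd^c\log F=2\omega_1+2\omega_2-\tfrac12d\bigl((F'/p)\,\theta\bigr).$$
Twice its trace is $q/p-(F'/p)'-F'p'/p^2=(q-F'')/p$.
\end{proof}

Let $T^3$ be the standard compact torus of the toric variety $S_\bfn$. It contains the circle which rotates the fibers.

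\begin{lemma}\label{classlem}
Let $\Omega$ be a K\"ahler class on $(S_\bfn,\Delta_\bfm)$, scaled so that the fibers have area $2\pi$. There are positive pairs $\bfa,\bfb$ with the following property. For every profile $\Theta$ of type $(m_0,m_\infty)$, the class $\Omega$ contains a $T^3$-invariant orbifold K\"ahler form which is of Calabi type with data $(\bfa,\bfb,\Theta)$ away from $e_0\cup e_\infty$. Moreover, $z$ extends to a smooth Hamiltonian for the rotation of the fibers.
\end{lemma}

\begin{proof}
Let $2\pi a_i$ and $2\pi b_i$ be the $\Omega$-areas of the $i$th factor of $N$ inside $e_0$ and $e_\infty$, respectively. They are positive. In homology the first sphere is the second plus $n_i$ fibers, so $a_i-b_i=n_i$. Let $s$ be the logarithm of the standard Hermitian norm on $\calo(n_1,n_2)$, and put $\theta=d^cs$. Then $d\theta=-\sum_in_i\omega_i=\sum_i(b_i-a_i)\omega_i$. A primitive of $1/\Theta$ maps $(0,1)$ diffeomorphically onto $\bbr$, so we can define $z$ by $s=\int dz/\Theta$. Now \eqref{calabi} is an invariant K\"ahler structure away from $e_0\cup e_\infty$, and $z$ is a Hamiltonian for the rotation.

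Near $z=0$ the function $1/\Theta-m_0/(2z)$ is smooth. Hence $\varrho=e^{2s/m_0}$ is $z$ times a smooth positive function of $z$, and so $z=\varrho\,h(\varrho)$ with $h$ smooth and positive. In a uniformizing chart along $e_0$ the fiber coordinate is $\zeta^{m_0}$, and $\varrho$ is $|\zeta|^2$ times a smooth positive function on the base. Therefore $z$ and
$$\omega=\sum_ia_i\omega_i+d(z\theta)=\sum_ia_i\omega_i+\frac{m_0}2\,d\bigl(h(\varrho)\,d^c\varrho\bigr)$$
are smooth in the chart, and $\omega$ is positive along $\zeta=0$. The same argument with $(1-z,-s,b_i,m_\infty)$ in place of $(z,s,a_i,m_0)$ applies along $e_\infty$. Finally, $[\omega]$ and $\Omega$ agree on a fiber and on the two spheres in $e_0$, and these span $H_2(S_\bfn,\bbr)$.
\end{proof}

\section{The Sasaki Cone of the Boothby-Wang Manifold}\label{conesect}

We recall the setting, for which \cite{BG08,BGS08} are general references. Let $M=M^7_{\bfn,\bfm}$ be the circle orbibundle of the polarization. Its Boothby-Wang structure is given by a connection form $\eta_o$ whose curvature is a K\"ahler form $\omega_o$, together with the lift of the complex structure to $\ker\eta_o$. By maximal symmetry $\omega_o$ is invariant under a maximal compact torus of automorphisms. Such tori are conjugate, so we may assume that this is $T^3$. Its lifts and the principal circle generate a torus acting on $M$, with Lie algebra $\gt$. The {\it Sasaki cone} is
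$$\gt^+=\{\xi\in\gt~|~\eta_o(\xi)>0\}.$$
Multiplying $\eta_o$ by a positive constant, we may assume that $\Omega=[\omega_o]$ is scaled as in Lemma \ref{classlem}.

By the $dd^c$-lemma, any invariant K\"ahler form $\omega\in\Omega$ equals $d\eta$, where $\eta=\eta_o+d^c\varphi$ and $\varphi$ is invariant. The passage from $\eta_o$ to $\eta$ is the {\it isotopy} allowed in the Main Theorem. It does not change $\gt^+$. Indeed, for $\xi\in\gt$ each of the functions $\eta_o(\xi)$ and $\eta(\xi)$ attains its minimum at a point where $\xi$ is vertical, and at such points they agree.

Let $(\cald=\ker\eta,J)$ be the CR structure of $\eta$, and let $g$ be the K\"ahler metric of $\omega$. The functions $f=\eta(\xi)$ with $\xi\in\gt^+$ are exactly the positive $\omega$-Hamiltonians of elements of the Lie algebra of $T^3$. The Sasakian structure with Reeb field $\xi$ has CR structure $(\cald,J)$ and contact form $\eta/f$. Its transverse metric $d(\eta/f)(\cdot,J\cdot)$ therefore equals $g/f$ on $\cald$.

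\begin{lemma}\label{twistlem}
For $u,v>0$ put
\begin{equation}\label{twist}
f=\frac{1-z}u+\frac zv,\qquad t=\frac z{vf},\qquad \tilde\Theta(t)=\frac{\Theta(z)}{u^2v^2f^3}.
\end{equation}
\begin{enumerate}
\item The map $\Theta\mapsto\tilde\Theta$ is a bijection from the profiles of type $(m_0,m_\infty)$ to the profiles of type $(vm_0,um_\infty)$.
\item Suppose that $d\eta$ is the K\"ahler form given by Lemma \ref{classlem} for $\Theta$. Then, where $0<z<1$, the transverse K\"ahler structure of $\eta/f$ is locally of Calabi type with data $(u\bfa,v\bfb,\tilde\Theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1-t=(1-z)/(uf)$ and $dt=dz/(uvf^2)$, so $z\mapsto t$ is a diffeomorphism of $[0,1]$ which fixes the endpoints. At a zero of $\Theta$ the chain rule gives $\tilde\Theta'=\Theta'/(uvf)$. Since $uvf$ equals $v$ at $z=0$ and $u$ at $z=1$, this proves (1).

For (2), let $\alpha=\eta-z\theta$ and $\beta=\eta+(1-z)\theta$. Then $\eta=(1-z)\alpha+z\beta$, and \eqref{calabi} gives $d\alpha=\sum_ia_i\omega_i$ and $d\beta=\sum_ib_i\omega_i$. Put $\tilde\theta=v\beta-u\alpha$ and $\tilde\ell_i(t)=ua_i(1-t)+vb_it$. From $\eta/f=(1-t)u\alpha+tv\beta$ we get
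$$d(\eta/f)=\sum_i\tilde\ell_i(t)\omega_i+dt\wedge\tilde\theta,\qquad d\tilde\theta=\sum_i(vb_i-ua_i)\omega_i .$$
The first form has rank $6$ and the Reeb field spans its kernel. So the Reeb field projects to zero on $N$ and is annihilated by $dt$, $\tilde\theta$ and $d\tilde\theta$. Thus $t$, $\tilde\theta$ and the map to $N$ descend to its local leaf spaces. Finally, $\tilde\ell_i(t)=\ell_i(z)/f$, and on $\cald$ we have $\tilde\theta=\bigl(v(1-z)+uz\bigr)\theta=uvf\theta$. Hence, on $\cald$,
\[
\frac gf=\sum_i\tilde\ell_i(t)g_i+\frac{dt^2}{\tilde\Theta(t)}+\tilde\Theta(t)\tilde\theta^2 .\qedhere
\]
\end{proof}

\section{Constant Scalar Curvature}\label{cscsect}

It remains to choose $u$, $v$ and $\tilde\Theta$.

\begin{proposition}\label{odeprop}
For any positive $\bfa,\bfb,m_0,m_\infty$ there are $u,v>0$ and a profile $\tilde\Theta$ of type $(vm_0,um_\infty)$ such that metrics of Calabi type with data $(u\bfa,v\bfb,\tilde\Theta)$ have positive constant scalar curvature.
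\end{proposition}

\begin{proof}
Let $0<u<1$ and $v=1-u$. In this proof $\ell_i,p,q$ denote the functions \eqref{lpq} formed from $(u\bfa,v\bfb)$, so that $\ell_i(t)=ua_i(1-t)+vb_it$. For $\lambda\in\bbr$ let $F$ be the polynomial determined by
$$F''=q-\lambda p,\qquad F(0)=F(1)=0 .$$
By Lemma \ref{scallem} it suffices to choose $u$ and $\lambda>0$ so that $\tilde\Theta=F/p$ is a profile of type $(vm_0,um_\infty)$.

Integration by parts gives
$$F'(0)=\int_0^1(1-t)(\lambda p-q)\,dt,\qquad -F'(1)=\int_0^1t\,(\lambda p-q)\,dt .$$
So the endpoint conditions $F'(0)=2p(0)/(vm_0)$ and $-F'(1)=2p(1)/(um_\infty)$ say that $\lambda$ equals, respectively,
\begin{equation}\label{lambdas}
\lambda_0(u)=\frac{\dfrac{2a_1a_2}{m_0}\,\dfrac{u^2}v+\displaystyle\int_0^1(1-t)q\,dt}{\displaystyle\int_0^1(1-t)p\,dt},\qquad
\lambda_\infty(u)=\frac{\dfrac{2b_1b_2}{m_\infty}\,\dfrac{v^2}u+\displaystyle\int_0^1tq\,dt}{\displaystyle\int_0^1tp\,dt}.
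\end{equation}
The four integrals are continuous and positive on the {\it closed} interval $0\le u\le1$, because $\ell_i>0$ on $(0,1)$ for all these $u$. As $u\to0$, therefore, $\lambda_\infty\to+\infty$ while $\lambda_0$ stays bounded. As $u\to1$, we have $\lambda_0\to+\infty$ while $\lambda_\infty$ stays bounded. Hence $\lambda_0(u)=\lambda_\infty(u)$ for some $u\in(0,1)$. Fix this $u$, and let $\lambda>0$ be the common value.

It remains to show that $F>0$ on $(0,1)$. If not, $F$ has an interior minimum $t_0$ with $F(t_0)\le0$ and $F''(t_0)\ge0$. Since $F'(0)>0>F'(1)$, the function $F$ takes positive values on both $[0,t_0]$ and $[t_0,1]$, so it is convex on neither. Thus $F''/p$ is negative somewhere on each side of $t_0$, and nonnegative at $t_0$. This is impossible, because $F''/p=4/\ell_1+4/\ell_2-\lambda$ is convex.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $\bfa,\bfb$ from Lemma \ref{classlem}, and then $u,v,\tilde\Theta$ and the scalar curvature $\lambda>0$ from Proposition \ref{odeprop}. By Lemma \ref{twistlem}(1), $\tilde\Theta$ comes from a profile $\Theta$ of type $(m_0,m_\infty)$. Lemma \ref{classlem} turns $\Theta$ into an invariant K\"ahler form in $\Omega$, which we write as $d\eta$ with $\eta=\eta_o+d^c\varphi$. The function $f$ of \eqref{twist} is a positive Hamiltonian for a multiple of the fiber rotation. So $\eta/f$ defines a smooth Sasakian structure on all of $M$, with Reeb field in $\gt^+$. By Lemma \ref{twistlem}(2), its transverse metric $g^T$ has scalar curvature $\lambda$ on a dense open set, and hence everywhere.

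The other structures on this ray have contact forms $\eta_c=c\,\eta/f$ with $c>0$. In the normalization which makes the unit sphere Sasakian, their metrics are $\eta_c\otimes\eta_c+\frac c2g^T$, with scalar curvature $2\lambda/c-6$ (see \cite[Section 7.3]{BG08}). Thus the whole ray is CSC with positive transverse scalar curvature, and for $c<\lambda/3$ the Riemannian scalar curvature is positive as well.
\end{proof}

\begin{remark}
Read in uniformizing charts, the proof also applies when $M$ is an orbifold. We never used that $n_i\neq0$. So the proof also gives a CSC ray over every polarized product of $\bbc\bbp^1$ with a Hirzebruch surface, which is one of the results of \cite{BT26}. On the other hand, the methods of \cite{BT21,BHLT23} give information beyond the Main Theorem which we do not address, namely that all rays of the subcone are extremal.
\end{remark}

\begin{example}
As a check on the formulas, take $\bfm=(1,1)$ and $\bfn=(6,k)$ with $k>0$, and let $\bfa=(78/11,2k)$ and $\bfb=(12/11,k)$. Only the ratio $u:v$ matters for the ray, and we take $(u,v)=(1,2)$. Then $\tilde\ell_1=\frac6{11}(13-9t)$ and $\tilde\ell_2=2k$. The function
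$$\tilde\Theta(t)=\frac{t(1-t)(13-5t)}{13-9t}$$
is a profile of type $(2,1)$, and Lemma \ref{scallem} gives the constant scalar curvature $\frac{10}3+\frac2k$. In the coordinate $\mathfrak z=1-2z$ of \cite{BT21} we have $4f=\mathfrak z+3$. This is the ray found in the last example of that paper for $n_1=6$.
\end{example}

\end{document}
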